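\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Curvature decay for expanding and steady Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Expanding and steady gradient Ricci solitons with nonnegative Ricci curvature
and fast scalar curvature decay are classified. In particular, none has
positively pinched Ricci curvature in dimension at least three. For an
expanding soliton with quadratic Ricci decay, the curvature tensor is shown to
be $O(r^{-2}\log r)$, and this is sharp from dimension five on.
\end{abstract}

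\maketitle

\section{Introduction}

Our aim is to determine what the decay of the scalar or Ricci curvature of an
expanding or steady Ricci soliton says about its full curvature tensor. By such
a soliton we mean a complete, connected, noncompact Riemannian manifold
$(M^n,g)$ with a function $f$ satisfying
\begin{equation}\label{soliton}
\Hess(f)=\Ric+\sigma g,
\end{equation}
where $\sigma=\frac12$ in the expanding case and $\sigma=0$ in the steady case.
These solitons generate self-similar Ricci flows, and they model the smoothing
of cones and the formation of type II singularities, respectively. We write $S$
for the scalar curvature and $r$ for the distance to a fixed point.

Chow, Lu and Ni \cite[Chapter 9]{CLN} asked whether, for $n\geq3$, such a soliton
can have positively pinched Ricci curvature, meaning that
$\Ric\geq\eps Sg>0$ for a constant $\eps>0$. This is the self-similar case of
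the Hamilton--Lott problem on noncompact Ricci pinched manifolds, which has been
solved in dimension three by Lott \cite{Lo}, Deruelle, Schulze and Simon
\cite{DSS}, and Lee and Topping \cite{LT}. For three dimensional expanders, see
also Ma \cite{Ma}.

In higher dimensions, Ni \cite{N} excluded pinched solitons of nonnegative
sectional curvature, and Deng and Zhu \cite{DZ} excluded the K\"ahler ones. (In
\cite{DWZ} the latter result is quoted without the K\"ahler hypothesis. To our
knowledge, the proof in \cite{DZ} does not cover that generality.) Pinching
forces $S$ to decay exponentially, so one is led to classify solitons with fast
scalar curvature decay. This has been done for nonnegative sectional curvature
or in the K\"ahler case by Deruelle \cite{D}, Deng and Zhu \cite{DZ}, Catino,
Mastrolia and Monticelli \cite{CMM}, and Munteanu, Sung and Wang \cite{MSW}.
Related results that assume decay of the whole curvature tensor are due to Chan
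\cite{Ch} and to Chan and Zhu \cite{CZ}. We show that nonnegative Ricci curvature
is enough.

\begin{theorem}\label{rigid}
Let $(M^n,g,f)$ be a gradient Ricci soliton with $\Ric\geq0$.
\begin{enumerate}
\item If it is expanding, $n\geq3$, and $r^2S\to0$ at infinity, then $(M,g)$ is
flat $\mathbb R^n$.
\item If it is steady and $rS\to0$ at infinity, then it is Ricci flat, or its
universal cover is the product of the cigar soliton and a Ricci flat manifold.
\end{enumerate}
\end{theorem}

Both rates are optimal, as Bryant's rotationally symmetric solitons show. The
question of Chow, Lu and Ni is thereby answered in all dimensions.

\begin{corollary}\label{pinch}
No expanding or steady gradient Ricci soliton of dimension $n\geq3$ has
positively pinched Ricci curvature.
\end{corollary}

We next turn to expanders with $\Ric\geq0$ at the critical rate $S=O(r^{-2})$.
Cao and Liu \cite{CL} proved that $|\Rm|=O(r^{-2})$ when $n=4$. For $n\geq5$, Cao,
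Liu and Xie \cite{CLX} obtained $|\Rm|=O(r^{-\alpha})$ for each $\alpha<2$, leaving
open whether $\alpha=2$ can be reached. The following two results show that it
cannot, and give the exact rate. The first needs no sign condition.

\begin{theorem}\label{decay}
A gradient expanding Ricci soliton with $|\Ric|=O(r^{-2})$ satisfies
$|\Rm|=O(r^{-2}\log r)$.
\end{theorem}

\begin{theorem}\label{example}
For each $n\geq5$ there is a gradient expanding Ricci soliton on $\mathbb R^n$
with $\Ric>0$ and $S=O(r^{-2})$ such that
\[
\limsup_{r\to\infty}\frac{r^2|\Rm|}{\log r}>0.
\]
\end{theorem}

The idea for Theorem \ref{decay} comes from the work of Munteanu and J. Wang \cite{MW} on
shrinking solitons, which has its origin in \cite{MWa} and was adapted to
expanders in \cite{CLX}. On a soliton, the Bianchi identities turn curvature
contracted with $\nabla f$ into a derivative of its trace. After weighting by
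functions of $f$, the trace then controls the whole tensor. For Theorem
\ref{decay} we use this first in the integral form of \cite{MW}, and then
pointwise along the flow of $\nabla f$. For Theorem \ref{rigid} we use the contracted
Bianchi identity inside a maximum principle. The earlier classification results
rest on the inequality $|\Ric|^2\leq\frac12S^2$, which may fail when only
$\Ric\geq0$ is known. However, the contracted Bianchi identity makes $\frac12S$ an
eigenvalue of $\Ric$ wherever $\nabla(Se^f)=0$ and $\nabla f\neq0$. So the
inequality does hold at the points where it is needed.

We remark that the restriction $n\geq3$ in Theorem \ref{rigid} (1) is necessary,
since $Se^f$ is constant on every two dimensional expander.

\section{Curvature estimates}

This section contains the proof of Theorem \ref{decay}. Put
$\Delta_f=\Delta+\langle\nabla f,\nabla\rangle$. The following consequences of
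(\ref{soliton}) are standard \cite{H, CLN}:
\begin{equation}\label{id1}
R_{ijkl}f_l=\nabla_iR_{jk}-\nabla_jR_{ik},\qquad \nabla S=-2\,\Ric(\nabla f),
\end{equation}
and
\begin{equation}\label{id2}
\begin{aligned}
\Delta_fS&=-2\sigma S-2|\Ric|^2,\\
\Delta_fR_{ij}&=-2\sigma R_{ij}-2R_{ikjl}R_{kl},\\
\Delta_f\Rm&=-2\sigma\Rm+\Rm*\Rm.
\end{aligned}
\end{equation}
Moreover, $\Delta f=S+n\sigma$, and $S+|\nabla f|^2-2\sigma f$ is constant. The second
Bianchi identity gives
\begin{equation}\label{radial}
f_h\nabla_hR_{ijkl}=\nabla_l(R_{ijkh}f_h)-\nabla_k(R_{ijlh}f_h)
-f_{hl}R_{ijkh}+f_{hk}R_{ijlh}.
\end{equation}
We write $D(\rho)=\{f\leq\rho\}$.

For the rest of the section, $\sigma=\frac12$ and $|\Ric|=O(r^{-2})$. The letter $C$
stands for constants that depend only on the soliton. Integrating
(\ref{soliton}) along geodesics shows that $f=\frac14r^2+O(r)$. After adding a
constant to $f$, we have
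\begin{equation}\label{f}
f\geq1,\qquad |\nabla f|^2=f+O(1),\qquad |\Ric|\leq Cf^{-1}.
\end{equation}
Let $\Phi_s$ be the flow of $\nabla f$, and fix $r_0$ large. For $x\notin D(r_0)$ and
$s\geq0$, the value $f(\Phi_s(x))$ is comparable to $e^sf(x)$. Since
\[
\partial_s\left(e^{-s}\Phi_s^*g\right)=2e^{-s}\Phi_s^*\Ric,
\]
it follows from (\ref{f}) that the metrics $e^{-s}\Phi_s^*g$ are uniformly
equivalent to $g$ outside $D(r_0)$. Therefore
\begin{equation}\label{vol}
\mathrm{Vol}(D(\rho))\leq C\rho^{\frac n2},\qquad \mathrm{Vol}(B_x(1))\geq C^{-1}
\quad\text{for all }\rho\geq1,\ x\in M.
\end{equation}

We begin with the weighted integral estimate, following the scheme of \cite{MW}.

\begin{lemma}\label{Lp}
For $p=8n$ and $a=4n$, one has $\int_M|\Rm|^pf^a<\infty$.
\end{lemma}

\begin{proof}
Let $u=|\Rm|$, $q=2p$ and $\phi=(1-f/\rho)_+$, where $\rho>r_0$. All constants below
are independent of $\rho$. Set
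\begin{align*}
I&=\int_Mu^pf^a\phi^q,&
E&=\int_M\left(u^pf^{a-1}\phi^q+u^{p-1}f^{a-1}\phi^{q-2}\right),\\
J&=\int_M|\nabla\Ric|^2u^{p-1}f^{a+1}\phi^q,&
K&=\int_M|\nabla\Rm|^2u^{p-3}f^{a-1}\phi^q.
\end{align*}
We may assume that $\Hess(f)\geq\frac38g$ and
$\Delta f+a|\nabla f|^2f^{-1}\leq\frac n2+a+1$ outside $D(r_0)$. Because
$\langle\nabla f,\nabla\phi\rangle\leq0$, integration by parts gives
\[
\int_M\langle\nabla f,\nabla u^p\rangle f^a\phi^q\geq-\left(\tfrac n2+a+1\right)I-C.
\]
On the other hand, by (\ref{radial}) the left side is at most
\[
2p\int_Mu^{p-2}R_{ijkl}\nabla_l(R_{ijkh}f_h)f^a\phi^q-\tfrac34pI+C.
\]
Note that $\frac34p>\frac n2+a+1$. We integrate the first term by parts, and use
(\ref{id1}) and $|\nabla(f^a\phi^q)|\leq Cf^{a-\frac12}\phi^{q-1}$. The result is
\begin{equation}\label{I}
\begin{aligned}
I&\leq C\int_M|\nabla\Ric|\left(|\nabla\Rm|u^{p-2}f^a\phi^q
+u^{p-1}f^{a-\frac12}\phi^{q-1}\right)+C\\
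&\leq C(J+K+E)+C.
\end{aligned}
\end{equation}

To bound $J$ and $K$, observe that (\ref{f}) implies, for $w\geq0$ and $m=a\pm1$,
\begin{equation}\label{adj}
\int_M(\Delta_fw)f^m\phi^q\leq C\int_Mwf^m\phi^{q-2}.
\end{equation}
According to (\ref{id2}),
\[
\Delta_fu^{p-1}\geq|\nabla\Rm|^2u^{p-3}-C(1+u)u^{p-1}.
\]
So (\ref{adj}) with $m=a-1$ gives $K\leq CE$. In the same way,
\begin{align*}
\Delta_f\left(|\Ric|^2u^{p-1}\right)\geq{}&2|\nabla\Ric|^2u^{p-1}-C(1+u)|\Ric|^2u^{p-1}\\
&-C|\Ric||\nabla\Ric||\nabla\Rm|u^{p-2}.
\end{align*}
Using (\ref{adj}) with $m=a+1$ and $|\Ric|\leq Cf^{-1}$, we get
$J\leq CE+C\sqrt{JK}$. Thus $J\leq CE$, and (\ref{I}) becomes $I\leq CE+C$.

Finally, $f$ is proper, and $\int_Mf^{a-p}<\infty$ by (\ref{vol}). For any $\eta>0$,
H\"older's inequality therefore yields
\[
E\leq\eta I+C(\eta)+I^{1-\frac1p}\left(\int_Mf^{a-p}\right)^{\frac1p}
\leq2\eta I+C(\eta).
\]
Taking $\eta$ small gives $I\leq C$, and we let $\rho\to\infty$.
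\end{proof}

The lemma leads to pointwise bounds.

\begin{proposition}\label{bounded}
The curvature tensor is bounded, and $|\nabla^2\Ric|\leq Cf^{-1}$.
\end{proposition}

\begin{proof}
By (\ref{id2}) and (\ref{f}), we have $\Delta|\Rm|^2\geq-U|\Rm|^2$ with
$U=C(|\Rm|+f)$. The Ricci bound and (\ref{vol}) give a uniform Sobolev inequality
on unit balls. Hence Moser iteration \cite{L} and Lemma \ref{Lp} show that
\[
|\Rm|^p(x)\leq C\left(1+\int_{B_x(1)}U^n\right)\int_{B_x(1)}|\Rm|^p
\leq Cf^{n-a}(x)\leq C.
\]
Now consider the Ricci flow $g(t)=t\,\Phi_{-\log t}^*g$. Its curvature is bounded
for $t\in[\frac14,1]$, so by Shi's estimates \cite{S} all derivatives of the
curvature are bounded for $t\in[\frac12,1]$. As $f$ increases along $\Phi_s$, we
have $|\Ric|\leq Cf^{-1}(x)$ on $B_x(1)\times[\frac12,1]$. The Ricci tensor solves
the linear Lichnerowicz heat equation, and the interior estimates for this
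equation give the second assertion.
\end{proof}

We can now prove the decay estimate.

\begin{theorem}
A gradient expanding Ricci soliton with $|\Ric|=O(r^{-2})$ satisfies
$|\Rm|=O(r^{-2}\log r)$.
\end{theorem}

\begin{proof}
Substituting (\ref{soliton}) and (\ref{id1}) in (\ref{radial}), we find that
\[
\left|\nabla_{\nabla f}\Rm+\Rm\right|\leq C|\Ric||\Rm|+C|\nabla^2\Ric|.
\]
Together with (\ref{f}) and Proposition \ref{bounded}, this gives
$|\nabla_{\nabla f}(f\,\Rm)|\leq C$. Outside $D(r_0)$ we also have
$\langle\nabla f,\nabla\log f\rangle\geq\frac12$. Integration along the flow lines
of $\nabla f$, starting from $\partial D(r_0)$, yields $f|\Rm|\leq C\log f$ there.
\end{proof}

\section{Rigidity}

In this section, we assume that $\Ric\geq0$ and prove Theorem \ref{rigid} and
Corollary \ref{pinch}. By (\ref{id2}) and the strong maximum principle, either
$\Ric=0$ or $S>0$ everywhere. A Ricci flat expander has $\Hess(f)=\frac12g$, and
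so is flat $\mathbb R^n$. We therefore assume from now on that $S>0$.

In the expanding case, we normalize $f$ by $S+|\nabla f|^2=f$. Since
$\Hess(f)\geq\frac12g$, the function $f$ is proper and $f/r^2\to\frac14$. In the
steady case, we scale the metric so that $S+|\nabla f|^2=1$.

The following lemma is the main observation.

\begin{lemma}\label{key}
At every point where $\nabla f\neq0$,
\begin{equation}\label{ric}
2|\Ric|^2\leq S^2\left(1+\frac{|\nabla(\log S+f)|^2}{|\nabla f|^2}\right).
\end{equation}
Suppose that $b$ is a positive smooth function of one variable, and that
$S/b(f)$ has a local maximum at such a point. Then, at that point,
\begin{equation}\label{max}
Lb:=-(b'+b'')|\nabla f|^2-n\sigma b'-2\sigma b\leq S\,\frac{(b+b')(2b+b')}{b}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu=\nabla f/|\nabla f|$, and write $\Ric(\nu)=\lambda\nu+\mu$ with $\mu\perp\nu$.
The restriction of $\Ric$ to $\nu^\perp$ is nonnegative and has trace $S-\lambda$,
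so its norm is at most $S-\lambda$. Hence
\[
|\Ric|^2\leq\lambda^2+2|\mu|^2+(S-\lambda)^2
=\tfrac12S^2+2\left|\Ric(\nu)-\tfrac12S\nu\right|^2.
\]
By (\ref{id1}),
\[
\Ric(\nu)-\tfrac12S\nu=-\frac{S}{2|\nabla f|}\nabla(\log S+f).
\]
This proves (\ref{ric}).

At a local maximum of $S/b(f)$, put $\beta=-b'/b$. Then $\nabla\log S=-\beta\nabla f$
and $\Delta_fS\leq\frac Sb\Delta_f(b(f))$. From (\ref{id2}) and (\ref{ric}) we get
\[
0\leq\frac Sb\Big((b'+b'')|\nabla f|^2+(S+n\sigma)b'+2\sigma b\Big)
+S^2\left(1+(1-\beta)^2\right).
\]
This is (\ref{max}), because $1+(1-\beta)^2-\beta=(1-\beta)(2-\beta)$.
\end{proof}

Let $Z$ be the set of critical points of $f$. For a steady soliton with $S\to0$
at infinity, the set $Z=\{S=1\}$ is compact and nonempty. Indeed, $S$ does not
decrease along an integral curve of $-\nabla f$. Such a curve therefore stays in
a compact set, and accumulates at a critical point. As $f$ is convex, $Z$ is its
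minimum set, and we normalize $f=0$ on $Z$. Convexity then shows that $f$ is
comparable to $r$ near infinity.

The next step uses a barrier argument of the kind found in \cite{Ch, MSW}.

\begin{proposition}\label{attain}
Assume that $r^2S\to0$ in the expanding case, and that $rS\to0$ in the steady
case. Then $Se^f$ attains its maximum on $M$.
\end{proposition}

\begin{proof}
In both cases $fS\to0$ at infinity. Let $b_1=f^{-1}+2f^{-2}$ if $\sigma=\frac12$, and
$b_1=(1+f)^{-1/2}$ if $\sigma=0$. A direct computation gives, respectively,
\[
Lb_1=\left(\tfrac n2+o(1)\right)f^{-2}\qquad\text{and}\qquad
Lb_1=\left(\tfrac12+o(1)\right)f^{-\frac32}.
\]
So there exists $r_1$ such that, outside $D(r_1)$,
\[
\nabla f\neq0,\qquad Lb_1>2Sb_1,\qquad 0<b_1+b_1'<b_1.
\]
For $\eps>0$, let $b=e^{-f}+\eps b_1$. Since $Le^{-f}=(n-2)\sigma e^{-f}\geq0$, we have
$Lb>2\eps Sb_1$ outside $D(r_1)$. There we also have
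$0<b+b'=\eps(b_1+b_1')<\eps b_1$ and $2b+b'<2b$, so (\ref{max}) fails. Thus $S/b$ has
no local maximum outside $D(r_1)$. As it tends to zero at infinity,
\[
\frac{S}{e^{-f}+\eps b_1}\leq\max_{D(r_1)}\frac Sb\leq\max_{D(r_1)}Se^f
\quad\text{on }M.
\]
It remains to let $\eps\to0$.
\end{proof}

By Proposition \ref{attain}, Theorem \ref{rigid} is a consequence of the
following statement.

\begin{theorem}
Let $(M^n,g,f)$ have $\Ric\geq0$ and $S>0$, and let $v=\log S+f$ attain its maximum.
If $n\geq3$, then the soliton is not expanding. If it is steady and $S\to0$ at
infinity, then its universal cover is the product of the cigar and a Ricci flat
manifold.
\end{theorem}

\begin{proof}
On $Z$, the identity (\ref{id1}) gives, in terms of endomorphisms,
\begin{equation}\label{hess}
\Hess(v)=\left(\mathrm{Id}-\tfrac2S\Ric\right)(\Ric+\sigma\,\mathrm{Id}).
\end{equation}
Suppose that $\sigma=\frac12$ and $n\geq3$. At a maximum point outside $Z$, the
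inequality (\ref{max}) with $b=e^{-f}$ reads $n-2\leq0$. At a maximum point in $Z$,
(\ref{hess}) forces all $n$ eigenvalues of $\Ric$ to be at least $\frac12S$. Both
are impossible.

Now let $\sigma=0$. By (\ref{id2}) and (\ref{ric}), on $M\setminus Z$ we have
\begin{equation}\label{v}
\Delta v-\langle\nabla f,\nabla v\rangle+|\nabla v|^2=S-\frac{2|\Ric|^2}{S}
\geq-\frac{S|\nabla v|^2}{|\nabla f|^2}.
\end{equation}

We claim that the maximum is attained somewhere outside $Z$. If not, then $v=0$
on $Z$ and $v<0$ elsewhere. Choose $s_0>0$ such that $S>\frac34$ on $D(s_0)$. Then
choose $c\in(0,\frac12)$ such that $v+cf\leq0$ on $\{f=s_0\}$. For $b=e^{-(1+c)f}$, the
inequality (\ref{max}) becomes
\[
(1+c)|\nabla f|^2\geq(1-c)S,
\]
which is false on $D(s_0)$. So $v+cf$ has no local maximum in $\{0<f<s_0\}$, and it
follows that $v+cf\leq0$ on $D(s_0)$. By (\ref{hess}), this implies
$(1+c)\Ric-2\Ric^2\leq0$ on $Z$. Each nonzero eigenvalue of $\Ric$ on $Z$ thus
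exceeds $\frac12$. Since the trace is $1$, the tensor $\Ric=\Hess(f)$ has rank one
on $Z$.

Near a point of $Z$, take coordinates $(x_1,x')$ centered at that point with
$\Hess(f)(0)=dx_1^2$. The set $\{\partial_1f=0\}$ is locally a graph over $x'$.
The restriction $\tilde f(x')$ of $f$ to this graph is nonnegative and vanishes to
second order at $0$. By Taylor's formula, $|d\tilde f|^2\leq o(1)\tilde f$ as
$x'\to0$. On the other hand, $v\leq0$ gives
\[
C|d\tilde f|^2\geq|\nabla f|^2=1-S\geq1-e^{-f}\geq\tfrac12\tilde f
\]
on the graph near $0$. Hence $\tilde f=0$ near $0$, and $Z$ is a compact
hypersurface. It is totally geodesic, being the minimum set of a convex
function. Since $M$ is noncompact, some normal geodesic $\gamma$ minimizes the
distance to $Z$ for all time. The mean curvature of the parallel hypersurfaces
along $\gamma$ satisfies
\[
H(0)=0,\qquad H'\leq-\frac{H^2}{n-1}-\Ric(\gamma',\gamma').
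\]
Here $\Ric(\gamma',\gamma')$ is nonnegative, and equal to $1$ initially. So $H$
blows up in finite time, a contradiction. The claim is proved.

The strong maximum principle applied to (\ref{v}) now shows that $v$ is constant
on an open set. Solitons are real analytic \cite{I}, so $v$ is constant on $M$.
Then $\Ric(\nabla f)=\frac12S\nabla f$, and $|\Ric|^2=\frac12S^2$ by (\ref{v}). Equality
holds in (\ref{ric}), so $\Ric$ has rank one on $\nu^\perp$. Since $M\setminus Z$ is
dense,
\[
\Ric=\tfrac12S\,\Pi\quad\text{on }M,
\]
where $\Pi$ is the orthogonal projection onto a field of $2$-planes containing
$\nabla f$. Let $\kappa$ be the sectional curvature of these planes. Pairing the
equation for $\Ric$ in (\ref{id2}) with $\Pi$ gives
\[
-S^2-\tfrac12S|\nabla\Pi|^2=-2S\kappa.
\]
Let $e$ be a unit vector in the image of $\Pi$ orthogonal to $\nabla f$. The
covariant derivatives of $\Pi$ vanish on pairs of vectors in its image. Hence, by
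(\ref{id1}) and $\nabla S=-S\nabla f$,
\[
\kappa|\nabla f|^2=(\nabla_e\Ric)(\nabla f,e)-(\nabla_{\nabla f}\Ric)(e,e)
=\tfrac12S|\nabla f|^2.
\]
Comparing the last two formulas, we conclude that $\nabla\Pi=0$. The universal
cover therefore splits as the product of a surface and a Ricci flat manifold.
The surface is a steady soliton of positive curvature, so it is the cigar
\cite{H}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pinch}]
Suppose that $\Ric\geq\eps Sg>0$. Then $f$ is strictly convex, and we check that it
has a critical point. This is clear for an expander. For a steady soliton,
along an integral curve of $-\nabla f$ we have $S'\geq2\eps S(1-S)$. So
$|\nabla f|^2=1-S$ decays exponentially, and the curve converges to a critical
point.

In either case, $f$ is proper with at least linear growth, and all integral
curves of $-\nabla f$ converge to its unique minimum point. By (\ref{id1}),
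\[
\langle\nabla f,\nabla(\log S+2\eps f)\rangle\leq0.
\]
Hence $S\leq Ce^{-2\eps f}$, and Theorem \ref{rigid} applies. For $n\geq3$, none of the
solitons listed there has positive Ricci curvature.
\end{proof}

\section{Examples}

This section is devoted to Theorem \ref{example}. The solitons come out of cones
whose links have bounded Ricci curvature and logarithmically unbounded Weyl
curvature. The model is the classical example of a function with bounded
Laplacian and unbounded Hessian. Below, $n\geq5$, the number $\eps>0$ is small, and
$\delta\in(0,1)$. Unless we say otherwise, all constants, including those in
$O(\cdot)$, are independent of $\eps$ and $\delta$.

Let $g_S$ be the round metric on $\mathbb S^{n-1}$, and let $y$ be normal
coordinates centered at a point $x_*$. Since $n-1\geq4$, there is a nonzero
trace-free algebraic curvature tensor $W$ on $\mathbb R^{n-1}$. Let $\eta$ be a
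cut-off function supported in the chart and equal to $1$ near $x_*$. Define
\[
\ell=\tfrac12\log(|y|^2+\delta^2),\qquad
\gamma=(1-\eps)g_S+\eps^2\eta\,\ell\,W_{iajb}\,y^ay^b\,dy^idy^j.
\]
The tensor multiplying $\eps^2$ is bounded in $C^1$. Near $x_*$, its second
derivatives differ from $\ell\,\partial^2(W_{iajb}y^ay^b)$ by $O(1)$. Hence, near
$x_*$,
\begin{equation}\label{link}
R_{ijkl}(\gamma)=R_{ijkl}\big((1-\eps)g_S\big)-3\eps^2\ell\,W_{ijkl}+O(\eps^2).
\end{equation}
Since $W$ is trace-free and $\gamma_{ij}=(1-\eps)\delta_{ij}+O(|y|)$, it follows that
$\Ric(\gamma)=(n-2)g_S+O(\eps^2)$ on the whole sphere.

We view the cone $g_0=d|x|^2+|x|^2\gamma$ as a metric $g_E+h_0$ on
$\mathbb R^n\setminus\{0\}$, where $g_E$ is the Euclidean metric. Then $h_0$ is
homogeneous of degree zero, and
\begin{equation}\label{cone}
|h_0|+|x||\partial h_0|\leq C\eps,\qquad \Ric(g_0)=B+O(\eps^2|x|^{-2}),
\end{equation}
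where $B=(n-2)\eps|x|^{-2}(g_E-d|x|^2)$.

Consider the Ricci--DeTurck flow
\[
\partial_tg=-2\,\Ric+\mathcal L_Vg,\qquad V^k=g^{ij}\Gamma_{ij}^k.
\]
For $h=g-g_E$, it takes the form
$\partial_th=g^{ij}\partial_i\partial_jh+g^{-1}*g^{-1}*\partial h*\partial h$. By a
theorem of Koch and Lamm \cite{KL}, all initial data that are small in $L^\infty$
give rise to a solution for $t>0$. This solution is unique in a small ball of a
scale invariant Banach space, and depends analytically on the data. In our
case it satisfies, for all $j\geq0$,
\begin{equation}\label{KL}
|\partial^jh|\leq C_j\eps t^{-\frac j2},\qquad
\left|\partial^j\left(h-e^{t\Delta}h_0\right)\right|\leq C_j\eps^2t^{-\frac j2}.
\end{equation}
By uniqueness, $h(x,t)=h(x/\sqrt t,1)$. So $g=g(1)$ is complete and
\[
\tfrac12\mathcal L_Xg=\Ric+\tfrac12g,\qquad X=\tfrac12x+V.
\]
The local derivative estimates of Shi \cite{S} and Simon \cite{Si}, applied to
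the solutions whose data are cut off near the origin, show that $h$ is smooth up
to $t=0$ away from the origin. By scaling,
\begin{equation}\label{asym}
|\partial^j(h(\cdot,1)-h_0)|\leq C(j,\eps,\delta)\,|x|^{-2-j}\qquad\text{for }|x|\geq1.
\end{equation}

We need estimates that are uniform in $\delta$. Write $\Delta_X=\Delta+\nabla_X$. On
functions, $\Delta_X=g^{ij}\partial_i\partial_j+\frac12x^i\partial_i$.

\begin{lemma}\label{grad}
At time $t=1$, we have $|\partial^jh|\leq C_j\eps(1+|x|)^{-1}$ for all $j\geq1$. Moreover,
$X=\nabla f$ for some function $f$.
\end{lemma}

\begin{proof}
Since $n\geq5$, the function $w=(1+|x|^2)^{-1}$ satisfies
\begin{equation}\label{w}
\Delta_Xw\leq-\left(2n-8-C\eps+|x|^2\right)w^2<-w.
\end{equation}
Let $P=\partial_t-g^{ij}\partial_i\partial_j$, and use Euclidean norms for $h$. The
equation for $h$ gives
\[
P|h|^2\leq-|\partial h|^2,\qquad P|\partial h|^2\leq-|\partial^2h|^2+C|\partial h|^4.
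\]
As in \cite{S, Si}, it follows that $\psi=(1+\Lambda|h|^2)|\partial h|^2$ satisfies
$P\psi\leq0$, provided that $\Lambda=\Lambda(n)$ is large and $\eps$ is small. By
self-similarity, $(\Delta_X+1)\psi\geq0$ at $t=1$. In view of (\ref{w}), the ratio
$\psi/w$ has no positive local maximum. Its upper limit at infinity is at most
$C\eps^2$, by (\ref{cone}) and (\ref{asym}). This proves the estimate for $j=1$.
For $t\in[\frac12,1]$, the derivative $\partial h$ solves a homogeneous linear
parabolic system whose coefficients are controlled by (\ref{KL}). Interior
estimates then give the cases $j\geq2$.

Let $\Delta_H$ be the nonpositive Hodge Laplacian. The soliton equation implies
$\Delta X=-\Ric(X)$ and $\mathcal L_XX^\flat=2\,\Ric(X)+X^\flat$. Hence
$(\Delta_H+\mathcal L_X-1)X^\flat=0$, and $\omega=dX^\flat$ solves the same equation.
The symmetric part of $\nabla X$ is $\Ric+\frac12g$, and its skew part is a multiple
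of $\omega$. So the equation for $\omega$ reduces to $\Delta_X\omega=\Rm*\omega$, and
\[
\Delta_X|\omega|^2\geq-C\eps|\omega|^2.
\]
The form $g_0(x,\cdot)$ is closed, so (\ref{asym}) shows that $|\omega|^2/w\to0$ at
infinity. By (\ref{w}) and the maximum principle, $\omega=0$.
\end{proof}

\begin{proposition}\label{positive}
If $\eps$ is small enough, then $g$ has positive Ricci curvature, with a lower
bound on each compact set that is independent of $\delta$. Furthermore,
$|\Ric|+|\nabla\Ric|\leq C(1+|x|)^{-2}$.
\end{proposition}

\begin{proof}
The tensor $B$ is invariant under dilations. Therefore Lemma \ref{grad} gives
$(\Delta_X+1)B=O(\eps|x|^{-3})$ for $|x|\geq1$. By (\ref{id2}), the tensor $T=\Ric-B$
satisfies, where it is nonzero,
\[
\left(\Delta_X+1+C_0|x|^{-1}\right)|T|\geq-C_0\eps|x|^{-3}.
\]
Let $z=\Lambda\eps^2|x|^{-2}+\Lambda\eps|x|^{-5/2}$ with $\Lambda\geq1$. We have
\[
(\Delta_X+1)|x|^{-\alpha}=\left(1-\tfrac\alpha2\right)|x|^{-\alpha}+O(|x|^{-\alpha-2}).
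\]
So there exists $R_0$, independent of $\Lambda$, such that
\[
\left(\Delta_X+1+C_0|x|^{-1}\right)z<-C_0\eps|x|^{-3}\qquad\text{for }|x|\geq R_0.
\]
By (\ref{cone}), (\ref{KL}) and (\ref{asym}), we can fix $\Lambda$ so that $|T|<z$ on
$\{|x|=R_0\}$ and near infinity. The maximum principle applied to $|T|/z$ gives
$|T|\leq z$ for $|x|\geq R_0$.

On $B_x(1)\times[\frac12,1]$, the tensor $\Ric(g(t))-B$ solves a linear parabolic
system with controlled coefficients. The inhomogeneous term is $O(\eps|x|^{-3})$,
together with its derivatives. Put $\theta=\eps+|x|^{-1/2}$. For large $|x|$,
interior estimates yield
\[
|\Ric-B|+|\nabla\Ric|+|\nabla^2\Ric|\leq C\theta\eps|x|^{-2}.
\]
Along with (\ref{KL}), this proves the last assertion.

The tensor $B$ vanishes in the radial direction, so for positivity we also use
(\ref{id1}) and (\ref{id2}). For $e$ tangent to the sphere $\{|x|=\mathrm{const}\}$,
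we have
\begin{align*}
\Ric(e,e)&=(n-2+O(\theta))\,\eps|x|^{-2}|e|^2,\\
2\,\Ric(\nabla f,e)&=-\langle\nabla S,e\rangle=O(\theta)\,\eps|x|^{-2}|e|,\\
2\,\Ric(\nabla f,\nabla f)&=S+\Delta S+2|\Ric|^2
=\big((n-1)(n-2)+O(\theta)\big)\,\eps|x|^{-2}.
\end{align*}
The vector $\nabla f=\frac12x+O(|x|^{-1})$ is transverse to these spheres. Hence
$\Ric>0$ for $|x|\geq R_1$, where $R_1$ is independent of $\delta$ and of small $\eps$.

It remains to treat $|x|\leq R_1$. We have $h_0=-\eps(g_E-d|x|^2)+O(\eps^2)$ in
$L^\infty$. The linearized Ricci tensor of the first term is $B$. This holds also
in the sense of distributions, because it is homogeneous of degree $-2>-n$. So
(\ref{KL}) gives
\[
\Ric=e^{\Delta}B+O(\eps^2).
\]
The tensor $\eps^{-1}B$ is nonnegative and independent of $\eps$, and its kernel at
$x$ is the line through $x$. Therefore $e^\Delta B\geq c\eps g_E$ on $\{|x|\leq R_1\}$ for
some $c>0$, and the proposition follows.
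\end{proof}

We are now in a position to complete the construction.

\begin{theorem}
For each $n\geq5$ there is a gradient expanding Ricci soliton on $\mathbb R^n$
with $\Ric>0$ and $S=O(r^{-2})$ for which $r^2|\Rm|/\log r$ does not tend to zero.
\end{theorem}

\begin{proof}
Fix $\eps$ as in Proposition \ref{positive}. By Lemma \ref{grad}, Proposition
\ref{positive} and scaling, for $\frac12\leq|x|\leq2$ and $t\leq1$ we have
\[
|V|+|\Ric|\leq C,\qquad|\nabla\Ric|\leq Ct^{-\frac12}.
\]
Near $x_*$ and for small $t$, pull $g(t)$ back by the flow of $-V$ starting at time
$0$. This flow moves points by $O(t)$, and produces a Ricci flow $\tilde g(t)$ with
$\tilde g(0)=g_0$. The metrics $\tilde g(t)$ are uniformly equivalent to $g_E$. In
Cartesian coordinates, their Christoffel symbols satisfy
\begin{equation}\label{Gamma}
|\Gamma(g_0)|\leq C,\qquad|\Gamma(\tilde g(t))-\Gamma(g_0)|\leq C\sqrt t.
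\end{equation}

Suppose that $\delta\leq\sqrt t$. On the ball of radius $\sqrt t$ about $x_*$, we have
$-\ell\geq\frac12\log\frac1t-C$. By (\ref{link}), some component of the curvature
tensor of $g_0$ has a fixed sign on this ball, and absolute value at least
$c\log\frac1t-C$. Here $c>0$ depends on $\eps$, but not on $\delta$ or $t$. Average
this component against a bump function of scale $\sqrt t$. Since
$\Rm=\partial\Gamma+\Gamma*\Gamma$, integration by parts and (\ref{Gamma}) show that
the averages for $\tilde g(t)$ and for $g_0$ differ by $O(1)$. Hence the curvature of
$\tilde g(t)$ is at least $c\log\frac1t-C$ somewhere in the ball, after decreasing
$c$. Rescaling to time $1$ and putting $\rho=t^{-1/2}$, we obtain
\begin{equation}\label{lower}
\max_{\rho/2\leq|x|\leq2\rho}|\Rm(g)|\geq(c\log\rho-C)\,\rho^{-2}
\end{equation}
for all large $\rho$ and all $\delta\leq\rho^{-1}$.

Now let $\delta\to0$. By (\ref{KL}), the metrics $g$, and their potentials normalized
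at the origin, converge smoothly on compact sets along a subsequence. The limit
is a complete gradient expanding soliton, on which $r$ is comparable to $|x|$ near
infinity. By Proposition \ref{positive}, it has $\Ric>0$ and $S=O(r^{-2})$. It also
satisfies (\ref{lower}) for all large $\rho$, which completes the proof.
\end{proof}

\end{document}
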